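# Morley Eigenvalues of Plates Need Not Converge from Below: Counterexamples, a Sharp Threshold and a Computable Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Morley eigenvalues of a vibrating plate are commonly expected to lie below the exact ones once the mesh is fine. We show that this is false for shape-regular triangulations, already for the first eigenvalue of the clamped square and of the simply supported square. On suitable meshes with $h\to0$ the discrete eigenvalue exceeds the exact one by $ch^6$. We also identify conditions that restore the lower bound. For every clamped polygonal plate it holds on meshes with at most $ch^{-5}$ triangles. For the simply supported square the threshold is $h^{-6}$, and this is sharp. Finally, we give a computable test that certifies an uncorrected Morley eigenvalue as a lower bound, and prove that the standard adaptive algorithm passes it on all sufficiently fine levels.

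**Keywords.** eigenvalue problem, Morley element, lower bound, error expansion, adaptive method

**AMS subject classifications.** 65N25, 65N30

## 1. Introduction

The free vibrations of a thin plate are governed by the eigenvalue problem $\Delta^2u=\lambda u$. Conforming methods approximate its eigenvalues from above, while safety estimates and verified spectral gaps require bounds from below. Rannacher [13] observed in 1979 that the Morley element [12] produces eigenvalues $\lambda_M<\lambda$ in computations, and this has become a main reason for using it.

The inequality $\lambda_M\le\lambda$ was proved for small mesh size $h$ in [18, 9, 17] under saturation conditions, which bound the energy error from below by a power of $h$. The weakest condition in [17] requires an energy error of at least $ch^{4/3}$. Carstensen and Gallistl [5] gave a counterexample on a fixed mesh, together with a correction that always yields a lower bound. The prevailing picture, summarized in [6, Section 1.1], is that Morley eigenvalues converge from below asymptotically, but that one cannot tell whether a given mesh is in the asymptotic regime.

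The sign of the error also matters for postprocessing. Ma and Tian [11] expanded $\lambda-\lambda_M$ on uniform meshes and showed that the squared energy error is its leading part. They improve $\lambda_M$ by adding an estimate of this positive quantity, and their experiments indicate that this works on adaptive meshes too. It is therefore natural to ask whether the energy error dominates on all fine shape-regular meshes.

In this paper, we show that it does not, and that **no asymptotic regime defined by the mesh size and the minimal angle exists in general**. Our analysis starts from the expansion

$$\lambda-\lambda_M=I_1+I_2-2I_3+o(I_1). \tag{1.1}$$

Here $I_1$ and $I_2$ are the squared interpolation and consistency errors, and $I_3=\lambda(u,u-\Pi_Mu)$. The term $I_3$ is normally of higher order. Near a zero of the third derivatives of $u$, however, all three terms have the same order, and the centre of a square plate is such a zero. We place a fan of thin triangles there, make the remaining mesh much finer, and compute the contributions of order $h^6$. The result is an explicit condition on the quartic Taylor coefficients of $u$ under which $\lambda_M>\lambda$ (Theorem 3.6). Both square plates satisfy it. The number of triangles in the fan stays fixed as $h\to0$, so the meshes are shape-regular.

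We complement this with three positive results.

- Theorem 4.1 bounds the possible excess on every shape-regular mesh. For clamped plates it gives $\lambda_M<\lambda$ whenever there are at most $ch^{-5}$ triangles, without assumptions on regularity or multiplicity.
- Theorem 4.4 is a computable sufficient condition for $\lambda_M\le\lambda$ on an arbitrary triangulation.
- Theorem 4.5 shows that the adaptive algorithm of [7] eventually meets this condition, and that its eigenvalue error is asymptotically equal to the squared energy error.

Section 2 collects notation and known properties of the element. Section 3 proves (1.1) and constructs the meshes. Section 4 contains the positive results. Section 5 applies the theory to three classical plates.

## 2. Notations and Preliminaries

### 2.1. Notations

Let $\Omega\subset\mathbb R^2$ be a bounded polygonal Lipschitz domain. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_D$ for the norm of $L^2(D)$.

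A conforming triangulation $\mathcal T_h$ has $N$ triangles $K$ with diameters $h_K$. We put $h=\max h_K$ and $h_{\mathcal T}|_K=h_K$. The triangle $K'$ is $K$ shrunk by the factor $1/2$ about its centroid. Each edge $e$ has a unit normal $n$, pointing out of a triangle $K_+$, and a unit tangent $t$. The jump across $e$ is $[v]=v|_{K_+}-v|_{K_-}$, and on boundary edges it is the trace.

A family of meshes is *shape-regular* if all its angles are bounded below by some $\theta_0>0$. Constants in $\lesssim$ may depend on $\Omega$, on the eigenvalue and on $\theta_0$. The symbol $o(\cdot)$ refers to $h\to0$, uniformly over the meshes with a given $\theta_0$.

### 2.2. Morley element for eigenvalue problems

Let $V=H_0^2(\Omega)$ for the clamped plate and $V=H^2(\Omega)\cap H^1_0(\Omega)$ for the simply supported plate. The eigenvalues $\lambda^1\le\lambda^2\le\cdots$ are defined by

$$a(u,v):=(\nabla^2u,\nabla^2v)=\lambda(u,v)\qquad\forall v\in V .$$

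The eigenspace of $\lambda$ is denoted by $M(\lambda)$. Its elements are analytic in $\Omega$.

The Morley space $V_M$ consists of the piecewise quadratics that are continuous at the vertices, vanish at the boundary vertices, and satisfy $\int_e[\partial_nv]=0$ on interior edges. For the clamped plate the last condition is also imposed on boundary edges. Let $a_h(v,w)=(\nabla_h^2v,\nabla_h^2w)$ and $|v|_h^2=a_h(v,v)$. The discrete eigenpairs $(\lambda_M^j,u_M^j)$ are ordered increasingly, are $L^2$-orthonormal, and satisfy

$$a_h(u_M,v_h)=\lambda_M(u_M,v_h)\qquad\forall v_h\in V_M .$$

The interpolation $\Pi_M:V\to V_M$ preserves vertex values and edge means of normal derivatives. With $\Pi_0$ the projection onto piecewise constants, it satisfies on every triangle [5]

$$\nabla_h^2\Pi_Mv=\Pi_0\nabla^2v,\qquad \|v-\Pi_Mv\|_K\le\kappa h_K^2\|\nabla^2(v-\Pi_Mv)\|_K,\qquad\kappa=0.25746 . \tag{2.1}$$

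In particular $v-\Pi_Mv$ is $a_h$-orthogonal to $V_M$.

By [7, Section 2.3], every $v_h\in V_M$ has a companion $Jv_h\in V$ with $\Pi_0\nabla_h^2(v_h-Jv_h)=0$ and

$$\|h_{\mathcal T}^{-2}(v_h-Jv_h)\|+|v_h-Jv_h|_h\lesssim|v_h|_h . \tag{2.2}$$

For the clamped plate the same section gives

$$\min_{v\in V}|v_h-v|_h^2\lesssim\sum_e|e|^2\,\big|[\nabla^2v_h]t\big|^2, \tag{2.3}$$

where the sum runs over all edges.

### 2.3. Morley element for source problems

Let $G:L^2(\Omega)\to V$ and $G_h:L^2(\Omega)\to V_M$ be the exact and discrete solution operators. For $w=Gf$ define

$$\rho_w(v_h)=(f,v_h)-a_h(w,v_h),\qquad \|\rho_w\|_*=\sup_{|v_h|_h=1}\rho_w(v_h).$$

Since $\rho_w(v_h)=a_h(G_hf-\Pi_Mw,v_h)$, we have

$$|w-G_hf|_h^2=|w-\Pi_Mw|_h^2+\|\rho_w\|_*^2 . \tag{2.4}$$

Moreover $\rho_w(v_h)=(f,v_h-Jv_h)-a_h(w-\Pi_Mw,v_h-Jv_h)$, so (2.2) gives

$$\|\rho_w\|_*\lesssim|w-\Pi_Mw|_h+\|h_{\mathcal T}^2f\| . \tag{2.5}$$

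As $G$ is compact into $V$, it follows that $\sup_{\|f\|=1}|Gf-G_hf|_h=o(1)$.

For $w=Gf$ and $z=Gg$, expanding the first term on the right below and using (2.1) yields

$$(g,G_hf-w)=a_h(w-G_hf,z-G_hg)-(f,z-\Pi_Mz)-(g,w-\Pi_Mw). \tag{2.6}$$

Hence $G_h\to G$ in the operator norm of $L^2(\Omega)$, and $\lambda_M^j\to\lambda^j$ for each $j$.

## 3. Convergence from Above for the Morley Element

### 3.1. Error expansions for eigenvalues

We begin with lower bounds for the interpolation error of an eigenfunction.

**Lemma 3.1.** *Let $u\in M(\lambda)$, $\|u\|=1$ and $X_K=\|\nabla^2(u-\Pi_Mu)\|_K$. Then*

$$h_K^2\|u\|_K+h_K\|\nabla^3u\|_{K'}\lesssim X_K . \tag{3.1}$$

*For small $h$, moreover, $|u-\Pi_Mu|_h^2\gtrsim N^{-1}$.*

*Proof.* We use the bubble technique [15]. Let $p=\Pi_Mu|_K$, and let $b$ be the square of the product of the barycentric coordinates of $K$. Since $\int_K\nabla^2(bp)=0$,

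$$\lambda\|p\|_K^2\lesssim\lambda(p,bp)_K=(\nabla^2(u-p),\nabla^2(bp))_K-\lambda(u-p,bp)_K\lesssim h_K^{-2}X_K\|p\|_K .$$

With (2.1), this bounds the first term in (3.1). The second follows from the interior estimate

$$h_K\|\nabla^3(u-p)\|_{K'}\lesssim h_K^{-2}\|u-p\|_K+h_K^2\|\Delta^2u\|_K .$$

By (3.1) and the Cauchy–Schwarz inequality, $\sum_KX_K^2\gtrsim N^{-1}\big(\sum_K\int_{K'}|\nabla^3u|\big)^2$. Fix a disc $B\Subset\Omega$. By uniform continuity the last sum is at least $\frac14\int_B|\nabla^3u|-o(1)$, uniformly in $u$. This integral is a norm on $M(\lambda)$: if it vanishes, then $\lambda u=\Delta^2u=0$ on $B$, and $u=0$ by analyticity. ∎

Fix $j$, and write $\lambda=\lambda^j$ and $(\lambda_M,u_M)=(\lambda_M^j,u_M^j)$. Let $u$ be the normalized $L^2$ projection of $u_M$ onto $M(\lambda)$, and put

$$I_1=|u-\Pi_Mu|_h^2,\qquad I_2=\|\rho_u\|_*^2,\qquad I_3=\lambda(u,u-\Pi_Mu).$$

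The next theorem is a variant of the identities in [1, 9, 11] and of the $L^2$ estimate in [7]. We need a remainder that is small relative to $I_1$, because a remainder $O(h^4)$ would hide the effect we are looking for.

**Theorem 3.2.** *On shape-regular meshes, $I_2+|I_3|\lesssim I_1$ and*

$$\lambda-\lambda_M=I_1+I_2-2I_3+o(I_1),\qquad |u-u_M|_h^2=I_1+I_2+o(I_1),\qquad\|u-u_M\|^2=o(I_1).$$

*Proof.* The first claim follows from (2.1), (2.5) and (3.1).

Let $w_h=G_h(\lambda u)$, so that $|u-w_h|_h^2=I_1+I_2$ by (2.4). Take $f=\lambda u$ in (2.6). For arbitrary $g$, the bounds (2.1) and (3.1) give $\|u-w_h\|=o(I_1^{1/2})$. For $g=\lambda u$ we get

$$\lambda(u,w_h-u)=I_1+I_2-2I_3 .$$

Since $(G-\lambda_M^{-1})u_M=(G-G_h)u_M$ and $\lambda$ is isolated, the distance from $u_M$ to $M(\lambda)$ is $\lesssim\|(G-G_h)u_M\|$. Thus $u$ is well defined for small $h$, and

$$\|u-u_M\|\lesssim\|u-w_h\|+o(1)\|u-u_M\| .$$

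This proves the $L^2$ estimate.

From $\lambda_M(w_h,u_M)=a_h(w_h,u_M)=\lambda(u,u_M)$ we obtain

$$(\lambda-\lambda_M)(u,u_M)=\lambda_M(w_h-u,u_M)=\lambda_M(w_h-u,u)+o(I_1).$$

As $(u,u_M)\to1$ and $\lambda_M\to\lambda$, the eigenvalue expansion follows. Finally, $|w_h-u_M|_h\lesssim\|\lambda u-\lambda_Mu_M\|=o(I_1^{1/2})$ gives the expansion of the energy error. ∎

### 3.2. Fan triangulations

In the rest of this section $\lambda$ is simple, and $\nabla^3u$ vanishes at a point of $\Omega$, which we take as the origin. With $z=x_1+ix_2=re^{i\theta}$, write the quartic Taylor term of $u$ at $0$ as

$$q=\alpha|z|^4+\operatorname{Re}(\beta z^3\bar z)+\operatorname{Re}(\gamma z^4)=r^4g(\theta),\qquad\alpha\in\mathbb R,\quad\beta,\gamma\in\mathbb C . \tag{3.2}$$

Then $\lambda u(0)=\Delta^2q=64\alpha$, and

$$u(Rx)=\text{a quadratic polynomial}+R^4q(x)+O(R^5)\quad\text{in }C^3\text{ of the closed unit disc}. \tag{3.3}$$

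**The fan.** Fix $m\ge8$ and a regular $m$-gon $P\Subset\Omega$ with centre $0$ and circumradius $d$. Fix a triangulation of $\Omega$ that contains the $m$ triangles joining $0$ to the sides of $P$.

For integers $k<L$, divide each triangle into $L^2$ congruent ones. The polygon $P_R=(k/L)P$ has circumradius $R=dk/L$. It is a union of small triangles and has $mk$ mesh edges on its boundary. Replace the triangles inside $P_R$ by the $mk$ triangles joining $0$ to these edges. They form the fan $\mathcal N_0$, and their edges through $0$ are called *spokes*.

The remaining triangles form a mesh $\mathcal S^0$ of $D_0=\overline{\Omega\setminus P_R}$, with diameters at most $h_1=C_mR/k$. We take $k$ so large that $2h_1\le R$.

**The outer mesh.** Let $\mathcal S^i$ be the $i$-th uniform red refinement of $\mathcal S^0$. Let $D_{i+1}$ be the union of the triangles of $\mathcal S^i$ in $D_i$ that do not meet $\overline{\Omega\setminus D_i}$. Given $0<\varepsilon\le h_1$, let $i_*$ be the least integer with $2^{-i_*}h_1\le\varepsilon$. For each $i<i_*$ keep the triangles of $\mathcal S^i$ that lie in $D_i$ but not in $D_{i+1}$. Keep also all triangles of $\mathcal S^{i_*}$ in $D_{i_*}$.

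By construction, triangles that touch differ by at most one level, and only triangles of level $0$ touch $P_R$. So all hanging nodes are edge midpoints, and none lies on $\partial P_R$. We remove them by splitting each affected triangle into two, three or four.

Let $\mathcal N_1$ be the triangles that come from the levels $i<i_*$, and $\mathcal N_2$ those of level $i_*$. The triangles of $\mathcal N_1$ lie within distance $\sum_i2^{-i}h_1\le R$ of $P_R$. Hence the conforming mesh $\mathcal N_0\cup\mathcal N_1\cup\mathcal N_2$ has the following properties.

- Its angles are bounded below in terms of $m$ and $k$. Outside the fan they are bounded below in terms of $m$ alone.
- The triangles of $\mathcal N_1$ lie in $\{|x|\le2R\}$ and have diameter at most $h_1$. Those of $\mathcal N_2$ have diameter at most $\varepsilon$.
- $h=R$ and $N\le mk+C_m\varepsilon^{-2}$.

**The parameters.** Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $0$, and put $u_1=\chi u$ and $u_2=u-u_1$. For small $R$, the function $u_2$ vanishes on $\mathcal N_0\cup\mathcal N_1$. Define

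$$\omega(\varepsilon)=\varepsilon+\sup\Big(\sum_K\|(I-\Pi_0)\nabla^2u_2\|_K^2\Big)^{1/2},$$

where the supremum is over families of nonoverlapping triangles in $\overline\Omega$ of diameter at most $\varepsilon$. By the Poincaré inequality and density, $\omega(\varepsilon)\to0$. If $u\in H^3(\Omega)$, then $\omega(\varepsilon)\le C\varepsilon$.

Given $\tau\in(0,1)$, choose $\varepsilon$ with $\omega(\varepsilon)\le\tau R^3$. If $u\in H^3(\Omega)$, choose $\varepsilon=\tau R^3/C$. Put

$$\zeta=\frac1m+\frac{C_m}k+C_{m,k}(\tau+R),$$

with sufficiently large constants $C_m$ and $C_{m,k}$. We can make $\zeta$ arbitrarily small by fixing $m$, $k$ and $\tau$ in this order and then letting $R\to0$. We assume $\zeta\le1$. In Sections 3.2–3.5, constants in $O(\cdot)$ depend only on $u$ and $\chi$.

Rescale the fan by $R^{-1}$. Its triangles $K_i$ then have vertices $0,p_i,p_{i+1}$. Let $\theta_i$ be the polar angle of $p_i$ and $\vartheta_i=\theta_{i+1}-\theta_i\le2\pi/m$. With the polar frame $(e_r,e_\theta)$,

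$$p_i=e_r(\theta_i)+O(m^{-2}),\quad p_{i+1}-p_i=\vartheta_i\big(e_\theta(\theta_i)+O(m^{-1})\big),\quad|K_i|=\tfrac12\vartheta_i\big(1+O(m^{-1})\big), \tag{3.4}$$

uniformly in $k$.

### 3.3. Asymptotic expansion of $I_1$

We have $\nabla^2q=r^2H(\theta)$, where the polar components of $H$ are

$$H_{rr}=12g,\qquad H_{r\theta}=3g',\qquad H_{\theta\theta}=4g+g'' . \tag{3.5}$$

**Lemma 3.3.** *On the fan triangulations,*

$$I_1=R^6\Big(\frac1{24}\int_0^{2\pi}|H|^2\,d\theta+O(\zeta)\Big).$$

*Proof.* Since $|\nabla^3u|\le CR$ for $|x|\le2R$, the Poincaré inequality gives

$$\sum_{\mathcal N_1}X_K^2\le Ch_1^2R^4\le C_mk^{-2}R^6,\qquad\sum_{\mathcal N_2}X_K^2\le C\omega(\varepsilon)^2\le C\tau^2R^6 . \tag{3.6}$$

By (2.1) and (3.3), the fan contributes $R^6\big(\sum_i\|(I-\Pi_0)\nabla^2q\|_{K_i}^2+O(R)\big)$.

Parametrize $K_i$ by $x=\varrho((1-\sigma)p_i+\sigma p_{i+1})$ with $0\le\varrho,\sigma\le1$. The normalized area measure is $2\varrho\,d\varrho\,d\sigma$, so $\varrho^2$ is uniformly distributed on $[0,1]$. By homogeneity,

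$$q=\varrho^4g(\theta_i)+O(m^{-1}),\qquad\nabla^2q=\varrho^2H(\theta_i)+O(m^{-1})\qquad\text{on }K_i . \tag{3.7}$$

The variance of $\varrho^2$ is $1/12$. Hence $K_i$ contributes $\frac1{24}\vartheta_i(|H(\theta_i)|^2+O(m^{-1}))$, and summation proves the claim. ∎

### 3.4. Error estimate of $I_2$

We need an upper bound for $I_2$ with an explicit constant, and (2.5) does not provide one on thin triangles. We use an exact edge formula instead. In it, the contributions of the two spokes of each fan triangle nearly cancel.

With $\operatorname{sym}$ denoting the symmetric part of a matrix, define

$$W(\theta)=A_1\,e_r\otimes e_r+A_2\operatorname{sym}(e_r\otimes e_\theta),\qquad A_1=\frac{22g'+g'''}{24},\qquad A_2=\frac{4g+g''}{12}.$$

Differentiating the frame gives

$$|W'|^2=(A_1'-A_2)^2+\tfrac12(2A_1+A_2')^2+A_2^2 . \tag{3.8}$$

**Lemma 3.4.** *On the fan triangulations,*

$$I_2\le R^6\Big(2\int_0^{2\pi}|W'|^2\,d\theta+O(\zeta)\Big).$$

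*Proof.* Split $\rho_u=\rho_{u_1}+\rho_{u_2}$. By (2.5), $\|\rho_{u_2}\|_*\le C_{m,k}\,\omega(\varepsilon)\le C_{m,k}\tau R^3$.

For $w\in C_c^\infty(\Omega)$ and $v\in V_M$, two integrations by parts give

$$\rho_w(v)=\sum_{e\text{ interior}}\int_e\big(\partial_n\Delta w\,[v]-(\nabla^2w\,n)\cdot[\nabla v]\big).$$

Let $s$ be the coordinate along $t$, measured from the midpoint of $e$. The jump $[v]$ vanishes at both ends of $e$, and the affine function $[\nabla v]$ has mean zero. Therefore

$$[\nabla v]=s\,[\nabla^2v]t,\qquad[v]=\tfrac12\big(s^2-\tfrac14|e|^2\big)\,t^T[\nabla^2v]t .$$

It follows that $\rho_w(v)=-\sum_eW_e(w):[\nabla^2v]$, where

$$W_e(w)=\int_e\Big(\tfrac12\big(\tfrac14|e|^2-s^2\big)\,\partial_n\Delta w\;t\otimes t+s\operatorname{sym}\big((\nabla^2w\,n)\otimes t\big)\Big)ds . \tag{3.9}$$

Since $\int_es\,ds=0$, we have $|W_e(w)|\le C|e|^3\max_e|\nabla^3w|$. We apply these formulas to $w=u_1$.

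*Edges other than spokes.* Each such edge $e$ belongs to a triangle of $\mathcal N_1\cup\mathcal N_2$, and both adjacent triangles have area at least $c_m|e|^2$. By the Cauchy–Schwarz inequality, these edges contribute to $\|\rho_{u_1}\|_*$ at most

$$C_m\Big(\sum_e|e|^4\max_e|\nabla^3u_1|^2\Big)^{1/2}\le C_m(h_1R^2+\varepsilon)=O(\zeta)R^3 .$$

*Spokes.* Let $\widetilde W(p)$ be the matrix (3.9) for $w=q$ and $e=[0,p]$, with $t=e_r$ and $n=e_\theta$. It depends smoothly on $p\ne0$. For $|p|=1$ we have

$$s=r-\tfrac12,\qquad\partial_n\Delta q=r(16g'+g'''),\qquad\nabla^2q\,n=r^2\big(3g'e_r+(4g+g'')e_\theta\big).$$

Since $\int_0^1\frac12r^2(1-r)\,dr=\frac1{24}$ and $\int_0^1r^2(r-\frac12)\,dr=\frac1{12}$, we find $\widetilde W(e_r(\theta))=W(\theta)$.

By (3.3), the spoke $[0,Rp_i]$ has $W_e(u_1)=R^4\widetilde W(p_i)+O(R^5)$. Rearranging the sum over spokes by triangles gives

$$\sum_{\text{spokes}}W_e(u_1):[\nabla^2v]=R^4\sum_i\big(\widetilde W(p_{i+1})-\widetilde W(p_i)+O(R)\big):\nabla^2v|_{RK_i}.$$

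The norm of this functional is at most

$$R^3\Big(\sum_i\frac{|\widetilde W(p_{i+1})-\widetilde W(p_i)|^2}{|K_i|}\Big)^{1/2}+C_{m,k}R^4 .$$

By (3.4), $\widetilde W(p_{i+1})-\widetilde W(p_i)=\vartheta_i(W'(\theta_i)+O(m^{-1}))$. So the sum equals $2\int_0^{2\pi}|W'|^2+O(m^{-1})$. Adding the three contributions and squaring completes the proof. ∎

### 3.5. Asymptotic expansion of $I_3$

**Lemma 3.5.** *On the fan triangulations, $I_3=R^6\big(\frac{32}3\pi\alpha^2+O(\zeta)\big)$.*

*Proof.* By (2.1) and (3.6), the triangles outside the fan contribute at most $C_mh_1^2R^4/k+C\varepsilon^2\tau R^3=O(\zeta)R^6$.

On the fan, $\lambda u=64\alpha+O(R)$. By (3.3), the fan therefore contributes

$$R^6\Big(64\alpha\sum_i\int_{K_i}(q-\Pi_Mq)+O(R)\Big).$$

Let a triangle $K$ have vertices $y_l$, opposite edge vectors $E_l$ and barycentric coordinates $\psi_l$, and put $\bar H=\Pi_0\nabla^2q$. The quadratic $\Pi_Mq$ has the vertex values of $q$ and the Hessian $\bar H$. Thus

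$$\Pi_Mq=\sum_lq(y_l)\psi_l-\frac12\sum_l(E_l^T\bar HE_l)\,\psi_{l-1}\psi_{l+1},$$

and

$$\frac1{|K|}\int_K(q-\Pi_Mq)=\frac1{|K|}\int_Kq-\frac13\sum_lq(y_l)+\frac1{24}\sum_lE_l^T\bar HE_l .$$

Take $K=K_i$ and use (3.4), (3.5) and (3.7). Up to $O(m^{-1})$, the three terms are $\frac13g(\theta_i)$, $-\frac23g(\theta_i)$ and $\frac12g(\theta_i)$, with sum $\frac16g(\theta_i)$. Hence

$$\sum_i\int_{K_i}(q-\Pi_Mq)=\frac1{12}\int_0^{2\pi}g\,d\theta+O(m^{-1})=\frac{\pi\alpha}6+O(m^{-1}).\qquad∎$$

The three lemmas lead to the main result.

**Theorem 3.6.** *Let $\lambda$ be a simple eigenvalue of a clamped or simply supported polygonal plate. Suppose that $\nabla^3u$ vanishes at an interior point, and that the quartic Taylor coefficients (3.2) at this point satisfy*

$$81|\beta|^2+108|\gamma|^2<16\alpha^2 . \tag{3.10}$$

*Then there are $c>0$ and a shape-regular sequence of triangulations with $h\to0$ on which*

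$$\lambda_M\ge\lambda+ch^6 .$$

*If $u\in H^3(\Omega)$, the sequence can be chosen with $N\lesssim h^{-6}$. There is also a shape-regular sequence with $h\to0$ on which $\lambda_M=\lambda$.*

*Proof.* The integrals in Lemmas 3.3 and 3.4 are quadratic forms in $g$ with constant coefficients, so different Fourier modes do not interact. Formulas (3.5) and (3.8) give the following values.

| $g$ | $A_1$ | $A_2$ | $\frac1{24}\int\lvert H\rvert^2$ | $2\int\lvert W'\rvert^2$ |
|---|---|---|---|---|
| $1$ | $0$ | $\frac13$ | $\frac{40}3\pi$ | $\frac89\pi$ |
| $\cos2\theta$ | $-\frac32\sin2\theta$ | $0$ | $9\pi$ | $27\pi$ |
| $\cos4\theta$ | $-\sin4\theta$ | $-\cos4\theta$ | $24\pi$ | $24\pi$ |

Since $\frac{40}3+\frac89-\frac{64}3=-\frac{64}9$, we obtain

$$I_1+I_2-2I_3\le R^6\Big(-\frac{4\pi}9\big(16\alpha^2-81|\beta|^2-108|\gamma|^2\big)+O(\zeta)\Big).$$

Fix $m$, $k$ and $\tau$ so that the bracket is below a negative constant for all small $R$. The meshes obtained as $L\to\infty$ are shape-regular, with $h=R$ and $I_1\lesssim R^6$. Theorem 3.2 now gives $\lambda_M-\lambda\ge ch^6$. If $u\in H^3(\Omega)$, then $\varepsilon$ is a fixed multiple of $R^3$, so $N\lesssim h^{-6}$.

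For the last claim, note that $\alpha\ne0$. Hence $\partial_b\nabla^3u(0)\ne0$ for some unit vector $b$. Move each vertex $x$ to $x+\sigma R^{1/2}\chi(x)b$, where $0\le\sigma\le1$. The induced piecewise affine map fixes $\partial\Omega$, and its gradient differs from the identity by at most $C_{m,k}R^{1/2}$. For small $R$ the resulting meshes are therefore uniformly shape-regular triangulations of $\Omega$.

At $\sigma=1$ we have $|\nabla^3u|\gtrsim R^{1/2}$ on the translated fan, so $I_1\gtrsim R^5$ by (3.1). Also $\|h_{\mathcal T}^2u\|\lesssim R^3$, which gives $|I_3|\lesssim R^3I_1^{1/2}=o(I_1)$. Thus $\lambda_M<\lambda$ at $\sigma=1$, while $\lambda_M>\lambda$ at $\sigma=0$. As $\lambda_M$ is continuous in $\sigma$, equality holds in between. ∎

**Remark 3.7.** The coefficient of $\alpha^2$ has a mechanical interpretation. Mesh a clamped unit disc by a single fan of very thin triangles. In the limit, its only rotationally symmetric Morley mode has profile $(1-r)^2$ and piecewise Hessian $\operatorname{diag}(2,-2)$. Its compliance under a unit load is $\pi/288$, while that of the plate is $\pi/192$. So the fan is stiffer than the plate, and the difference $64^2(\pi/192-\pi/288)=64\pi/9$ agrees with the value found above.

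**Remark 3.8.** Theorem 3.6 shows that no nonnegative quantity, such as the recovery estimator of [11], is an asymptotically exact estimate of $\lambda-\lambda_M$ on all shape-regular meshes. It also shows that $|\lambda-\lambda_M|$ does not control the energy error on this class.

## 4. Conditions for the Lower Bound Property

### 4.1. A priori conditions

Near zeros of $\nabla^3u$ are the only possible cause of failure. We measure them by

$$\Phi(t)=\sup_{u\in M(\lambda),\ \|u\|=1}\ \int_{\{|\nabla^3u|\le t|u|\}}u^2\,dx .$$

**Theorem 4.1.** *Let $\lambda$ be any eigenvalue and $0<\delta<1$. On shape-regular meshes with small $h$,*

$$\Big|\lambda-\lambda_M-|u-u_M|_h^2\Big|\le\delta|u-u_M|_h^2+C_\delta h^4\Phi(C_\delta h).$$

*In particular, there are $c,C>0$ such that*

$$\lambda-\lambda_M\ge cN^{-1}-Ch^4\Phi(Ch). \tag{4.1}$$

*Proof.* By (2.1), $2|I_3|\le\sum_K2\kappa\lambda h_K^2\|u\|_KX_K$. The triangles with $4\kappa\lambda h_K^2\|u\|_K\le\delta X_K$ contribute at most $\delta I_1/2$.

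Every other triangle satisfies $X_K\le C_\delta h_K^2\|u\|_K$ and contributes at most $C_\delta h^4\|u\|_K^2$. On such a triangle, (2.1) gives $\|u-\Pi_Mu\|_K\le C_\delta h^4\|u\|_K$. Equivalence of norms for quadratics then yields $\|u\|_K\lesssim\|u\|_{K'}$ for small $h$. By (3.1),

$$\|\nabla^3u\|_{K'}\le C_1h\|u\|_{K'},$$

where $C_1$ depends on $\delta$. So the part of $K'$ on which $|\nabla^3u|>2C_1h|u|$ carries at most a quarter of $\int_{K'}u^2$. Consequently

$$\|u\|_K^2\lesssim\int_{K\cap\{|\nabla^3u|\le2C_1h|u|\}}u^2 .$$

Summation gives $2|I_3|\le\delta I_1/2+C_\delta h^4\Phi(2C_1h)$. Both claims now follow from Theorem 3.2 and $N^{-1}\lesssim I_1\le|u-u_M|_h^2$. ∎

For the rest of this section the plate is clamped. Then $M(\lambda)\subset H^{2+s}(\Omega)$ for some $s\in(\frac12,1)$ [4, 8].

**Lemma 4.2.** *For a clamped plate, $\Phi(t)\lesssim t$.*

*Proof.* Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Cover $\Omega$ by Whitney squares $Q$ of side $d_Q$, such that the dilates $4Q$ lie in $\Omega$, have bounded overlap, and satisfy $d\approx d_Q$ on $4Q$.

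Put $f_i=\partial_i\Delta u$, so that $\lambda u=\partial_1f_1+\partial_2f_2$. Let $S=\{|\nabla^3u|\le t|u|\}$. On $S\cap Q$ we have $|f_i|\le\mu:=2t\max_Q|u|$.

Let $\chi_Q\ge0$ be a standard cutoff function that equals $1$ on $Q$ and is supported in $2Q$. Let $T_\mu$ denote truncation to $[-\mu,\mu]$. Then

$$\int_{S\cap Q}(\partial_if_i)^2\le\int\chi_Q\,\partial_i\big(T_\mu(f_i)\big)\,\partial_if_i\le\mu\int|\partial_i(\chi_Q\partial_if_i)| .$$

Both $u$ and $f_i$ solve $\Delta^2w=\lambda w$. Interior estimates therefore give

$$\int_{S\cap Q}u^2\lesssim t\,d_Q^{-2}\|u\|_{3Q}\|\nabla^3u\|_{3Q}.$$

Summing over $Q$, we obtain $\int_Su^2\lesssim t\,\|d^{s-3}u\|\,\|d^{1-s}\nabla^3u\|$.

Since $u\in H_0^2(\Omega)$ and $0<1-s<\frac12$, Hardy's inequalities [8, Section 1.4.4] give

$$\|d^{s-3}u\|\lesssim\|d^{s-1}\nabla^2u\|\lesssim\|\nabla^2u\|_{H^{1-s}} .$$

For the other factor, apply the interior estimate to $\nabla^2u$ minus its mean over $4Q$. This gives $\|\nabla^3u\|_{3Q}\lesssim d_Q^{s-1}\|u\|_{H^{2+s}(4Q)}$, and hence

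$$\|d^{1-s}\nabla^3u\|\lesssim\|u\|_{H^{2+s}} . \tag{4.2}$$

Both factors are thus bounded on the unit sphere of $M(\lambda)$. ∎

Lemma 4.2 and (4.1) give the next statement. Since $N\gtrsim h^{-2}$, its condition $Nh^5\le c$ already forces $h$ to be small.

**Corollary 4.3.** *For every eigenvalue of a clamped polygonal plate and every angle bound, there are $c,C>0$ such that $\lambda_M\le\lambda+Ch^5$ for small $h$, and $\lambda_M<\lambda$ whenever $Nh^5\le c$.*

### 4.2. A computable test

The constants above are not explicit. We now give a criterion that can be evaluated on a given mesh.

Let $b_e$ be the product of the nodal hat functions at the two ends of an edge $e$. Orient the tangent by $t=(-n_2,n_1)$, and let $\operatorname{Curl}=(-\partial_2,\partial_1)$ act on each component of a vector field. Following the bubble arguments of [2, 7], put

$$\psi=\sum_e|e|\,b_e\,[\nabla^2u_M]t,\qquad\xi=\frac{\sum_e|e|^2\,|[\nabla^2u_M]t|^2}{6\,\|\operatorname{Curl}\psi\|},$$

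with $\xi=0$ if $\psi=0$.

Integration by parts shows that $(\nabla_h^2u_M,\operatorname{Curl}\psi)=\xi\|\operatorname{Curl}\psi\|$, while $(\nabla^2v,\operatorname{Curl}\psi)=0$ for $v\in H^2_0(\Omega)$. Hence

$$\xi\le\min_{v\in V}|u_M-v|_h\lesssim\xi . \tag{4.3}$$

The first inequality holds on every mesh. The second holds on shape-regular meshes, by (2.3) and $\|\operatorname{Curl}\psi\|^2\lesssim\sum_e|e|^2|[\nabla^2u_M]t|^2$.

The next proof refines the min–max argument of [5, 10] by retaining the nonconformity of $u_M$.

**Theorem 4.4.** *Let $\mathcal T_h$ be any triangulation, let $j<\dim V_M$, and write $(\lambda_M,u_M)=(\lambda_M^j,u_M^j)$. Put $\Gamma=1-\lambda_M/\lambda_M^{j+1}-\kappa^2\lambda_Mh^4$. If*

$$\Gamma\,\xi\ \ge\ 2\kappa\lambda_M\|h_{\mathcal T}^2u_M\|, \tag{4.4}$$

*then $\lambda_M\le\lambda^j$.*

*Proof.* Condition (4.4) implies $\Gamma>0$. Choose $v\ne0$ in the span of the first $j$ exact eigenfunctions such that $\Pi_Mv$ is orthogonal to $u_M^1,\dots,u_M^{j-1}$. Write

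$$v=c\,u_M+z+w,\qquad w=v-\Pi_Mv,$$

where $z$ lies in the span of the discrete eigenfunctions of index greater than $j$.

The three parts are $a_h$-orthogonal. By (4.3),

$$Y^2:=|z|_h^2+|w|_h^2=|v-cu_M|_h^2\ge c^2\xi^2 .$$

By (2.1) and the Cauchy–Schwarz inequality,

$$\|z+w\|^2\le\big(1/\lambda_M^{j+1}+\kappa^2h^4\big)Y^2,\qquad|(u_M,w)|\le\kappa\|h_{\mathcal T}^2u_M\|\,Y .$$

Therefore

$$\begin{aligned}(\lambda^j-\lambda_M)\|v\|^2&\ge a(v,v)-\lambda_M\|v\|^2=Y^2-\lambda_M\|z+w\|^2-2c\lambda_M(u_M,w)\\&\ge Y\big(\Gamma Y-2\kappa\lambda_M|c|\,\|h_{\mathcal T}^2u_M\|\big)\ge0 .\qquad∎\end{aligned}$$

### 4.3. Adaptive meshes

Let $\lambda$ be simple. On a mesh $\mathcal T_\ell$ with $N_\ell$ triangles, the algorithm of [7] computes the eigenpair $(\lambda_\ell,u_\ell)$ and the indicators

$$\eta_\ell^2(K)=|K|^2\|\lambda_\ell u_\ell\|_K^2+|K|^{1/2}\sum_{e\subset\partial K}\|[\nabla^2u_\ell]t\|_e^2 .$$

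It marks a minimal set $\mathcal M_\ell$ that carries a fixed fraction of $\eta_\ell^2=\sum_K\eta_\ell^2(K)$. As usual, we take the triangles with the largest indicators. The next mesh is the smallest conforming newest vertex bisection refinement in which all marked triangles are bisected. The initial mesh satisfies the matching condition of [14].

We assume, as in [7, Section 4], that the marking fraction and the initial mesh size are sufficiently small. It is proved there that the error and the estimator then converge linearly, and at the best algebraic rate in $N_\ell$ that bisection meshes allow.

That rate is $N^{-1/2}$. Indeed, (4.2) and Hölder's inequality give $\nabla^2u\in W^{1,p}(\Omega)$ for some $p>1$. Such functions have piecewise constant approximations on bisection meshes with $L^2$ error $O(N^{-1/2})$ [3]. So, with suitable signs and some $q_0<1$,

$$\|u-u_\ell\|+\eta_\ell\lesssim\min\{q_0^\ell,\ N_\ell^{-1/2}\}. \tag{4.5}$$

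**Theorem 4.5.** *For this algorithm, the test (4.4) is satisfied for all sufficiently large $\ell$, and*

$$\lim_{\ell\to\infty}\frac{\lambda-\lambda_\ell}{|u-u_\ell|_h^2}=1 .$$

*Proof.* By (4.5), $\sum_K|K|^2\|u\|_K^2\to0$. Since $u$ vanishes on no open set, no triangle stays unrefined forever. Thus the mesh size $h_\ell$ tends to zero. The main step is to show that

$$y_\ell:=N_\ell\sum_{K\in\mathcal T_\ell}|K|^2\|u\|_K^2\longrightarrow0 . \tag{4.6}$$

*Growth of the mesh.* In one step, only refinement edges of triangles of $\mathcal T_\ell$ are bisected, and each adds at most two triangles. Hence $N_{\ell+1}\le3N_\ell$.

The neighbour across the refinement edge of a triangle either has the same refinement edge or is one generation older [14]. Generations in $\mathcal T_\ell$ are at most $2\ell$, so a marked triangle causes at most $2\ell+1$ edges to be bisected. Hence

$$N_{\ell+1}-N_\ell\le4(\ell+1)\,\#\mathcal M_\ell .$$

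*Short steps.* Call a step short if $\#\mathcal M_\ell\le(\ell+1)^{-3}N_\ell$. In a short step, $N_\ell$ and $y_\ell$ grow by at most the factor $1+4(\ell+1)^{-2}$. The product of all these factors is finite. Since $N_\ell\to\infty$, infinitely many steps are not short.

*The other steps.* In such a step, every unmarked triangle satisfies

$$|K|^2\|\lambda_\ell u_\ell\|_K^2\le\frac{\eta_\ell^2}{\#\mathcal M_\ell}\le t_\ell:=\frac{(\ell+1)^3\eta_\ell^2}{N_\ell}.$$

By Hölder's inequality,

$$\sum_{K\notin\mathcal M_\ell}|K|^2\|u_\ell\|_K^2\lesssim t_\ell^{2/3}\sum_K|K|^{2/3}\|u_\ell\|_K^{2/3}\lesssim t_\ell^{2/3}.$$

On marked triangles the weight $|K|^2$ is reduced by a factor of at least four. Thus

$$y_{\ell+1}\le\tfrac34y_\ell+CN_\ell\big(t_\ell^{2/3}+h_\ell^4\|u-u_\ell\|^2\big).$$

By (4.5), the last term is $\lesssim(\ell+1)^2\eta_\ell^{2/3}+h_\ell^4$, which tends to zero.

The sequence $y_\ell\prod_{i\ge\ell}(1+4(i+1)^{-2})$ therefore does not increase in short steps. In the infinitely many other steps it contracts by $\frac34$, up to a term that tends to zero. This proves (4.6).

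*Conclusion.* By (4.6) and Lemma 3.1, $\|h_{\mathcal T}^2u\|^2=o(I_1)$. Hence $I_3=o(I_1)$, and Theorem 3.2 gives the stated limit. It also gives $\|h_{\mathcal T}^2u_\ell\|=o(I_1^{1/2})$.

To verify (4.4), let $\tilde u\in V$ minimize $|u_\ell-\tilde u|_h$. For every $v\in V$,

$$a(u-\tilde u,v)=(\lambda u-\lambda_\ell u_\ell,v)+\lambda_\ell(u_\ell,v-\Pi_Mv).$$

So $|u-\tilde u|_h=o(I_1^{1/2})$. Since $|u-u_\ell|_h\ge I_1^{1/2}$, (4.3) gives $\xi\gtrsim I_1^{1/2}$. Finally $\Gamma\to1-\lambda^j/\lambda^{j+1}>0$, so (4.4) holds for large $\ell$. ∎

## 5. Examples

The following examples are proved analytically. The only numerical input is one published verified bound, used in Example 2.

### 5.1. Example 1 (simply supported square)

On $(0,1)^2$, a simple eigenvalue has the eigenfunction $u=2\sin(l\pi x_1)\sin(l\pi x_2)$ for some integer $l\ge1$. At $(\frac1{2l},\frac1{2l})$ the third derivatives vanish, and the quartic Taylor term is a nonzero multiple of

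$$x_1^4+6x_1^2x_2^2+x_2^4=\tfrac32|z|^4-\tfrac12\operatorname{Re}z^4 .$$

Condition (3.10) becomes $27<36$.

Moreover $|\nabla^3u|^2=4(l\pi)^6(\cot^2l\pi x_1+\cot^2l\pi x_2)\,u^2$ wherever $u\ne0$, so $\Phi(t)\lesssim t^2$. Theorems 3.6 and 4.1 give matching bounds.

**Theorem 5.1.** *Let $\lambda$ be a simple eigenvalue of the simply supported square, for instance the first. On shape-regular meshes, $\lambda_M\le\lambda+Ch^6$ for small $h$, and $\lambda_M<\lambda$ if $Nh^6\le c$. On the other hand, there is a shape-regular sequence with $h\to0$ on which $Nh^6$ is bounded and $\lambda_M\ge\lambda+c'h^6$ for some $c'>0$.*

### 5.2. Example 2 (clamped square)

**Theorem 5.2.** *For the first eigenvalue of the clamped square, there is a shape-regular sequence of triangulations with $h\to0$, $N\lesssim h^{-6}$ and $\lambda_M\ge\lambda+ch^6$, where $c>0$.*

*Proof.* Take $\Omega=(-1,1)^2$. By convexity $u\in H^3(\Omega)$ [4], so it remains to verify the hypotheses of Theorem 3.6.

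*Step 1: comparison with a polynomial.* The verified enclosures of Wieners [16] show that the first eigenvalue of the clamped unit square is at least $1294.9$. Hence $\lambda\ge1294.9/16>80.931$.

The function $\varphi=(1-x_1^2)^2(1-x_2^2)^2$ has Rayleigh quotient $81$ and norm $256/315$. Comparison with the simply supported plate gives $\lambda^2\ge25\pi^4/16>81$. So $\lambda$ is simple, and the projection $u$ of $\varphi$ onto $M(\lambda)$ is nonzero. We use this normalization of $u$, which is allowed because (3.10) is homogeneous.

The function $u$ has all the symmetries of the square. Thus $\nabla^3u(0)=0$, $\beta=0$, and $\gamma$ is real.

The difference $w=\varphi-u$ is even in both variables and orthogonal to $u$. Comparison with the simply supported plate within this symmetry class gives $a(w,w)\ge\frac{100}{16}\pi^4\|w\|^2\ge608\|w\|^2$. Also

$$a(w,w)-\lambda\|w\|^2=(81-\lambda)\|\varphi\|^2<0.046 .$$

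Consequently $\|w\|^2<8.8\cdot10^{-5}$ and $a(w,w)<0.054$.

*Step 2: a lower bound for $\alpha$.* We have $w(0)=\int_{(0,1)^2}\partial_{12}w$. By symmetry, $|w(0)|^2\le a(w,w)/8<0.09^2$. Hence $u(0)>0.91$ and

$$\alpha=\lambda u(0)/64>1.15 .$$

*Step 3: an upper bound for $|\gamma|$.* For a function $f$ on the unit disc, let $f_4(s)$ be the coefficient of $\cos4\theta$ in its Fourier series on the circle $r^2=s$. Bessel's inequality gives $\int_0^1f_4^2\,ds\le\frac2\pi\|f\|^2$. Thus $\|w_4\|_{(0,1)}<0.0075$.

From $x_1^2x_2^2=s^2(1-\cos4\theta)/8$ we find

$$\varphi_4=-\tfrac14s^2\big(1-s+\tfrac18s^2\big),\qquad\|\varphi_4\|_{(0,1)}\le\frac1{4\sqrt5}<0.112 .$$

The function $u_4\cos4\theta$ is a regular solution of $\Delta^2v=\lambda v$, and

$$\Delta^2(r^p\cos4\theta)=(p^2-16)\big((p-2)^2-16\big)r^{p-4}\cos4\theta .$$

It follows that, for some $\gamma'\in\mathbb R$,

$$u_4=\gamma\sum_{i\ge0}a_is^{2+2i}+\gamma'\sum_{i\ge0}b_is^{3+2i},$$

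where $a_0=b_0=1$, $0<a_i\le(81/960)^i$ and $0<b_i\le(81/4032)^i$. In particular $\sum_{i\ge1}a_i<0.093$ and $\sum_{i\ge1}b_i<0.021$.

Taking $L^2(0,1)$ norms gives $|\gamma'|/\sqrt7\le0.12+1.093|\gamma|/\sqrt5$. Therefore

$$|\gamma'|\le0.32+1.3|\gamma| . \tag{5.1}$$

Next we test with $P(s)=180s^2-210s^3$. It satisfies $\|P\|_{(0,1)}^2=180$ and

$$\int_0^1Ps^i\,ds=\frac{30(3-i)}{(i+3)(i+4)} .$$

These moments equal $1$ for $i=2$ and $0$ for $i=3$, and have modulus below $1.2$ for $i\ge4$. In particular $|\int_0^1P\varphi_4|<0.234$. Hence

$$0.888|\gamma|-0.026|\gamma'|\le\Big|\int_0^1Pu_4\,ds\Big|\le0.234+0.0075\sqrt{180}<0.335 .$$

Together with (5.1), this gives $|\gamma|<0.41$. So $108\gamma^2<18.2<21.1<16\alpha^2$, which is (3.10). ∎

### 5.3. Example 3 (simply supported equilateral triangle)

Let $\psi_1,\psi_2,\psi_3$ be the barycentric coordinates of an equilateral triangle $\Omega$. The first eigenfunction is a multiple of $u=\sum_i\sin2\pi\psi_i$, and

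$$\nabla^3u=-(2\pi)^3\sum_i\cos(2\pi\psi_i)\,(\nabla\psi_i)^{\otimes3}.$$

The three tensors are linearly independent. The three cosines cannot vanish together, because three odd multiples of $\frac14$ do not sum to $1$. So $\nabla^3u$ has no zero in $\overline\Omega$, and $\Phi(t)=0$ for small $t$.

By (4.1), $\lambda_M^1<\lambda^1$ on every sufficiently fine shape-regular mesh of this triangle, however strongly it is graded. The asymptotic lower bound property thus depends on the plate: it holds for the equilateral triangle and fails for the square.

**Remark 5.3.** Two questions remain open. We have not computed the minimal angle of the meshes in Theorem 3.6, and we do not know the largest angle bound for which failure is possible. For clamped plates, there is a gap between the sufficient condition $N\le ch^{-5}$ and the counterexample with $N\lesssim h^{-6}$. By (4.1), this gap closes for the clamped square if $\Phi(t)\lesssim t^2$.

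## References

1. M. G. Armentano and R. G. Durán, *Asymptotic lower bounds for eigenvalues by nonconforming finite element methods*, Electron. Trans. Numer. Anal., 17 (2004), pp. 93–101.
2. L. Beirão da Veiga, J. Niiranen, and R. Stenberg, *A posteriori error estimates for the Morley plate bending element*, Numer. Math., 106 (2007), pp. 165–179.
3. P. Binev, W. Dahmen, R. DeVore, and P. Petrushev, *Approximation classes for adaptive methods*, Serdica Math. J., 28 (2002), pp. 391–416.
4. H. Blum and R. Rannacher, *On the boundary value problem of the biharmonic operator on domains with angular corners*, Math. Methods Appl. Sci., 2 (1980), pp. 556–581.
5. C. Carstensen and D. Gallistl, *Guaranteed lower eigenvalue bounds for the biharmonic equation*, Numer. Math., 126 (2014), pp. 33–51.
6. C. Carstensen and S. Puttkammer, *Direct guaranteed lower eigenvalue bounds with optimal a priori convergence rates for the bi-Laplacian*, SIAM J. Numer. Anal., 61 (2023); arXiv:2105.01505.
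7. D. Gallistl, *Morley finite element method for the eigenvalues of the biharmonic operator*, IMA J. Numer. Anal., 35 (2015), pp. 1779–1811.
8. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, Boston, 1985.
9. J. Hu, Y. Huang, and Q. Lin, *Lower bounds for eigenvalues of elliptic operators: by nonconforming finite element methods*, J. Sci. Comput., 61 (2014), pp. 196–221.
10. X. Liu, *A framework of verified eigenvalue bounds for self-adjoint differential operators*, Appl. Math. Comput., 267 (2015), pp. 341–355.
11. L. Ma and S. Tian, *New fourth order postprocessing techniques for plate bending eigenvalues by Morley element*, arXiv:2109.01779, 2021.
12. L. S. D. Morley, *The triangular equilibrium element in the solution of plate bending problems*, Aeronaut. Quart., 19 (1968), pp. 149–169.
13. R. Rannacher, *Nonconforming finite element methods for eigenvalue problems in linear plate theory*, Numer. Math., 33 (1979), pp. 23–42.
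14. R. Stevenson, *The completion of locally refined simplicial partitions created by bisection*, Math. Comp., 77 (2008), pp. 227–241.
15. R. Verfürth, *A Posteriori Error Estimation Techniques for Finite Element Methods*, Oxford University Press, 2013.
16. C. Wieners, *Bounds for the N lowest eigenvalues of fourth-order boundary value problems*, Computing, 59 (1997), pp. 29–41.
17. Y. Yang, H. Li, and H. Bi, *The lower bound property of the Morley element eigenvalues*, Comput. Math. Appl., 72 (2016); arXiv:1509.00566.
18. Y. Yang, Q. Lin, H. Bi, and Q. Li, *Eigenvalue approximations from below using Morley elements*, Adv. Comput. Math., 36 (2012), pp. 443–450.
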